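\documentclass{article}

\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Cstar}{C\ensuremath{^*}}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Tr}{Tr}
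\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\gencut}{gen-cut}
\DeclareMathOperator{\MaxFlow}{MaxFlow}
\DeclareMathOperator{\MinCut}{MinCut}
\DeclareMathOperator{\GenMinCut}{MinGenCut}

\title{A Short Proof of the Max-Flow Min-Cut Theorem\\ for Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Spitzer and Nechita that the
  maximum flow of a quantum graph equals its minimum generalised cut, and is at
  most its minimum ordinary cut. We minimise a smooth energy over weight
  functions and write down a flow in terms of the minimiser. Conservation of
  this flow is the statement that the derivative of the energy vanishes. The
  argument treats all quantum sets at once and uses no duality or separation
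  theorem. It also expresses the cost of a generalised cut in closed form, as a
  trace norm.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Quantum graphs arose in zero-error communication \cite{DSW13} and in the theory
of quantum relations \cite{Wea12}, and were later described by adjacency
operators on finite-dimensional \Cstar-algebras \cite{MRV18}. Spitzer and
Nechita \cite{SN26} recently defined flows and cuts for them, and extended the
max-flow min-cut theorem of Ford and Fulkerson \cite{FF56} to this setting. The
quantum theorem matches flows with \emph{generalised cuts}, in which the
indicator function of a set of vertices is relaxed to a self-adjoint weight
function.

Their proof, the only one we know of, has two stages. For the vertex set $M_n$,
they write the flow problem as a semidefinite program, compute its dual, apply
Slater's strong duality theorem, and identify the dual with the cut problem by
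string diagrams. For other vertex sets, they pass to the shaded calculus of the
$2$-category $\mathbf{2FdHilb}$, set up two further programs with bimodule
constraints, and remove those constraints by twirling over unitary groups.

Here we replace both stages by a direct construction, which rests on three
ideas.
\begin{enumerate}
  \item \textbf{Gradients.} Capacities and flows on a quantum set $X$ are
    elements $k$ and $f$ of the algebra $X \otimes X\op$. So is the gradient
    $\nabla w = w \otimes 1 - 1 \otimes w$ of a weight function $w$.
  \item \textbf{Energy.} Put $c = (k + \epsilon)^{1/2}$ and
    $g = c\,(\nabla w)\,c$. The energy of $w$ is half the trace of
    $\rho = (g^2 + \epsilon^2)^{1/2}$. It bounds the cost of $w$ from above.
  \item \textbf{Currents.} At a weight function of least energy,
    $f = c\,g\rho^{-1}c$ is a flow for the capacity $k + \epsilon$. Its value
    is the energy, up to $O(\epsilon)$.
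\end{enumerate}
Letting $\epsilon$ tend to zero gives the theorem in full generality.

\begin{restatable*}[Quantum Max-Flow Min-Cut, \cite{SN26}]{theorem}{thmmain}\label{thm:main}
  For every quantum graph $G$ on any quantum set, every capacity $K$ on $G$,
  and every pair of disjoint projective subsets $S, T \sqsubseteq V(G)$,
  \begin{equation*}
    \MaxFlow(G, K; S, T) = \GenMinCut(G, K; S, T) \leq \MinCut(G, K; S, T).
  \end{equation*}
\end{restatable*}

Beyond linear algebra, the proof needs only compactness and the vanishing of a
derivative at a minimum. No result of \cite{SN26} is used.

The ingredients have a history. The dictionary between maps and elements of
$X \otimes X\op$ is a form of Choi's theorem \cite{Cho75} and is standard for
quantum graphs \cite{MRV18,Daw22,Was23}; we include its short proof. Obtaining
currents from potentials through a nonlinear Ohm's law is the method of the
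network theory of Duffin \cite{Duf47} and Minty \cite{Min60}. Cuts appear as
total variation in Strang's continuous max-flow min-cut theorem \cite{Str83}.
Replacing $|x|$ by $\sqrt{x^2 + \epsilon^2}$ is a usual way to smooth total
variation \cite{AV94}, and matrix smoothings of this kind are used in
semidefinite complementarity \cite{CT03}. The weighted trace norm in
\cref{cor:norm} is a known base norm \cite[Section 2]{Jen14}. Our contribution
is to combine these ideas into a proof of \cref{thm:main}.

\medskip

\Cref{sec:prelims} sets up the dictionary, and \cref{sec:cutsflows} states the
definitions of \cite{SN26} and rewrites them in terms of gradients. The proof
is in \cref{sec:proof}. In \cref{sec:examples} we derive the closed form for
the cost and apply it to two examples, and \cref{sec:conclusion} closes with
some remarks.

\section{Preliminaries}\label{sec:prelims}

All algebras are finite-dimensional. We identify a scalar with the
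corresponding multiple of the unit.

\subsection{Quantum Sets and Quantum Graphs}

A \emph{quantum set} is a \Cstar-algebra $X = \bigoplus_i M_{n_i}$, with the
trace $\tau = \sum_i n_i \Tr_i$ and the inner product
$\langle x, y \rangle = \tau(x^* y)$. This is the concrete form of the special
symmetric $\dagger$-Frobenius monoids used in \cite{SN26}, see \cite{Vic11}.
The unit map $u$ and its adjoint $u^\dagger$ in that paper are our $1$ and
$\tau$. Write $m \colon X \otimes X \to X$ for the multiplication. The
\emph{transpose}, \emph{conjugate} and \emph{Schur product} of linear maps on
$X$ are given by
\begin{equation*}
  \tau(\Phi\T(x)\,y) = \tau(x\,\Phi(y)), \qquad
  \overline{\Phi}(x) = \Phi(x^*)^*, \qquad
  \Phi \bullet \Psi = m (\Phi \otimes \Psi) m^\dagger.
\end{equation*}
A \emph{quantum graph} $G$, undirected and loopless, is a quantum set
$V(G) = X$ with a linear map $A_G \colon X \to X$ such that
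$A_G = A_G \bullet A_G = \overline{A_G} = A_G\T$ and $A_G \bullet \id = 0$. A
\emph{projective subset} $S \sqsubseteq X$ is given by a projection $s \in X$.
Subsets $S$ and $T$ are \emph{disjoint} if $st = 0$.

\subsection{The Choi Picture}

Let $\cA = X \otimes X\op$, so that
$(a \otimes b)(a' \otimes b') = aa' \otimes b'b$. This is a \Cstar-algebra with
the faithful trace $\omega = \tau \otimes \tau$. An element $\phi \in \cA$ is
positive if and only if $\omega(\phi p) \geq 0$ for all $p \geq 0$, as one sees
by testing against rank-one projections in each matrix block.

The flip $(a \otimes b)\T = b \otimes a$ reverses products and preserves $1$,
$*$ and $\omega$. It therefore preserves positivity, inverses and positive
square roots.

Send $a \otimes b$ to the map $x \mapsto a\,\tau(bx)$. Since the form
$\tau(bx)$ is non-degenerate, this extends to a linear bijection from $\cA$ to
the linear maps on $X$. We call the element corresponding to a map its
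\emph{kernel}.

\begin{lemma}\label{lem:choi}
  Let $\Phi$ and $\Psi$ have kernels $\phi$ and $\psi$.
  \begin{enumerate}[(a)]
    \item $\tau(x\,\Phi(y)) = \omega(\phi\,(x \otimes y))$ for all $x, y \in X$.
    \item The kernels of $\Phi\T$, $\overline{\Phi}$ and $\Phi \bullet \Psi$
      are $\phi\T$, $\phi^*$ and $\phi\psi$.
    \item $\Phi$ is completely positive if and only if $\phi \geq 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a) and (b) we may take $\phi = a \otimes b$ and $\psi = a' \otimes b'$.
  Both sides of (a) are then $\tau(xa)\tau(by)$, which also shows that
  $\Phi\T$ has kernel $b \otimes a$. Moreover,
  $\overline{\Phi}(x) = a^*\tau(b^*x)$. Finally, $\Phi = \ketbra{a}{b^*}$ and
  $\Psi = \ketbra{a'}{b'^*}$, so $\Phi \bullet \Psi = \ketbra{aa'}{(b'b)^*}$.

  For (c), the positive elements of $\cA$ are those of the form
  \begin{equation*}
    \xi\xi^* = \sum_{i,j} a_i a_j^* \otimes b_j^* b_i,
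    \qquad \xi = \sum_{i=1}^N a_i \otimes b_i.
  \end{equation*}
  If $\phi = \xi\xi^*$, then $\Phi$ is the composition of
  $x \mapsto [\langle b_i^*, x b_j^* \rangle]_{ij} \in M_N$ with
  $[z_{ij}] \mapsto \sum_{i,j} z_{ij} a_i a_j^*$. Each of these maps has the
  form $V^*\pi(\cdot)V$ for a $*$-homomorphism $\pi$, so $\Phi$ is completely
  positive. Conversely, if $\Phi$ is completely positive, then the matrix
  $[\Phi(b_j^* b_i)]_{ji}$ is positive. By (a),
  $\omega(\phi\,\xi\xi^*) = \tau\bigl(\sum_{i,j} a_j^*\,\Phi(b_j^* b_i)\,a_i\bigr) \geq 0$
  for every $\xi$, so $\phi \geq 0$.
\end{proof}

\section{Quantum Cuts and Flows}\label{sec:cutsflows}

The definitions in this section are those of \cite[Section 3]{SN26}. Fix a
quantum graph $G$ on $X$ and disjoint $S, T \sqsubseteq X$. Put $q = s + t$ and
$r = 1 - q$, and let
\begin{equation*}
  \cW = \{ w \in X : w = w^*,\ qwq = s \}, \qquad
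  \cV = \{ v \in X : v = v^*,\ qvq = 0 \}.
\end{equation*}
Thus $\cW = s + \cV$ is a real affine space. For self-adjoint $w \in X$, the
\emph{gradient} $\nabla w = w \otimes 1 - 1 \otimes w \in \cA$ is self-adjoint
and satisfies $(\nabla w)\T = -\nabla w$.

\subsection{Capacity Maps}

\begin{definition}
  A \emph{capacity} on $G$ is a completely positive map $K \colon X \to X$ with
  $K\T = K$ and $A_G \bullet K = K$.
\end{definition}

We fix a capacity $K$ and write $k$ for its kernel. By \cref{lem:choi},
$k = k\T \geq 0$. This is all that we will use about $K$.

\subsection{Flows}

\begin{definition}
  An \emph{$S$-to-$T$ flow} is a linear map $F \colon X \to X$ satisfying
  \begin{enumerate}[label=(F\arabic*),leftmargin=5em]
    \item Reality: $\overline{F} = F$.
    \item Antisymmetry: $F\T = -F$.
    \item Capacity bound: $K - F$ is completely positive.
    \item Conservation: $rF(1) = 0$.
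  \end{enumerate}
  Its \emph{value} is $\val(F) = \tau(F(t))$, and $\MaxFlow(G, K; S, T)$ is the
  largest value of a flow.
\end{definition}

For the kernel $f$ of $F$, conditions (F1)--(F3) read $f^* = f$, $f\T = -f$ and
$f \leq k$. The last condition and the value are captured by summation by
parts.

\begin{lemma}\label{lem:parts}
  Let $F$ satisfy (F1) and (F2). Then (F4) holds if and only if
  $\omega(f\,\nabla v) = 0$ for all $v \in \cV$. In that case,
  $\val(F) = \frac12\omega(f\,\nabla w)$ for every $w \in \cW$.
\end{lemma}
\begin{proof}
  Let $d = F(1)$. By (F1) it is self-adjoint, and by (F2) we have
  $\tau(F(x)) = -\tau(xd)$ for all $x$. Hence \cref{lem:choi}(a) gives
  $\omega(f\,\nabla v) = 2\tau(vd)$ for all self-adjoint $v$.

  If $rd = 0$, then $d = qdq$, so $\tau(vd) = \tau(qvq\,d) = 0$ for
  $v \in \cV$. For the converse take $v = rd + dr \in \cV$, for which
  $\tau(vd) = 2\langle rd, rd \rangle$.

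  Under (F4), $\tau(wd)$ is therefore constant on $\cW$. Now $1 - t \in \cW$,
  and $\tau(d) = 0$ because $\nabla 1 = 0$. So the constant is
  $-\tau(td) = \val(F)$.
\end{proof}

\subsection{Cuts}

\begin{definition}
  An \emph{$S$-$T$ cut} is given by a projection $e \in X$ with $se = s$ and
  $te = 0$. Its cost is $\cut_K(e) = \tau(e\,K(1 - e))$.

  A \emph{generalised $S$-$T$ cut} is given by a weight function $w \in \cW$.
  With $\breve{W}(x) = w\,\tau(x)$, its cost is
  \begin{equation*}
    \gencut_K(w) = \inf \bigl\{ \tau\bigl(((\breve{W} - B) \bullet K)(1)\bigr) :
    B = \overline{B} = B\T,\ \breve{W} - B \text{ completely positive} \bigr\}.
  \end{equation*}
  The infima of the two costs are $\MinCut(G, K; S, T)$ and
  $\GenMinCut(G, K; S, T)$.
\end{definition}

In \cite{SN26} the infimum over $B$ is written as a minimum. It has to be read
as an infimum, since it need not be attained (see \cref{ssec:gap}).

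The kernel of $\breve{W}$ is $w \otimes 1$. Let $p$ be the kernel of
$\breve{W} - B$. By \cref{lem:choi}, complete positivity means $p \geq 0$,
which already makes $B$ real, and $B = B\T$ means $p - p\T = \nabla w$. Hence
\begin{equation}\label{eq:cost}
  \gencut_K(w) = \inf \{ \omega(kp) : p \geq 0,\ p - p\T = \nabla w \}.
\end{equation}

\section{Cut-Flow Duality}\label{sec:proof}

As usual, one inequality is immediate.

\begin{lemma}\label{lem:weak}
  Every flow $F$ and every $w \in \cW$ satisfy $\val(F) \leq \gencut_K(w)$.
\end{lemma}
\begin{proof}
  Let $p$ be as in \eqref{eq:cost}. Applying the flip gives
  $\omega(fp\T) = -\omega(fp)$. By \cref{lem:parts} and $f \leq k$,
  \begin{equation*}
    \val(F) = \tfrac12\omega(f(p - p\T)) = \omega(fp) \leq \omega(kp). \qedhere
  \end{equation*}
\end{proof}

\subsection{Flows from Energy Minimisers}

Fix $\epsilon > 0$ and let $c = (k + \epsilon)^{1/2}$, which is invertible. For
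$w \in \cW$ define
\begin{equation*}
  g = c\,(\nabla w)\,c, \qquad
  \rho = (g^2 + \epsilon^2)^{1/2}, \qquad
  \cE_\epsilon(w) = \tfrac12\omega(\rho).
\end{equation*}
We call $\cE_\epsilon(w)$ the \emph{energy} of $w$. The element $g$ is
self-adjoint and $\rho$ is a function of $g$. So they commute, and
$\rho \geq \pm g$ and $\rho \geq \epsilon$. From $k\T = k$ we get in turn
$c\T = c$, $g\T = -g$ and $\rho\T = \rho$. In particular, $\omega(g) = 0$.

\begin{lemma}\label{lem:cut}
  Every $w \in \cW$ satisfies $\gencut_K(w) \leq \cE_\epsilon(w)$.
\end{lemma}
\begin{proof}
  Take $p = \frac12 c^{-1}(\rho + g)c^{-1} \geq 0$. Then
  $p - p\T = c^{-1}gc^{-1} = \nabla w$, and
  $\omega(kp) \leq \omega(c^2 p) = \frac12\omega(\rho)$.
\end{proof}

\begin{proposition}\label{prop:flow}
  The energy attains its minimum at some $w \in \cW$. For this $w$, the map $F$
  with kernel
  \begin{equation*}
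    f = c\,g\rho^{-1}c
  \end{equation*}
  satisfies (F1), (F2) and (F4). Moreover, $f \leq k + \epsilon$ and
  $\val(F) \geq \cE_\epsilon(w) - \frac{\epsilon}{2}\omega(1)$.
\end{proposition}
\begin{proof}
  As $w$ ranges over $\cW$, the element $g$ ranges over a real affine subspace
  of $\cA$. The energy is a continuous function of $g$, and it tends to
  infinity with $g$ because $\rho \geq |g|$. So a minimiser $w$ exists.

  The element $g\rho^{-1}$ is self-adjoint, changes sign under the flip, and is
  at most $1$. Hence $f^* = f$, $f\T = -f$ and $f \leq c^2 = k + \epsilon$.

  To prove conservation, let $v \in \cV$ and replace $w$ by $w + \lambda v$ with
  $\lambda$ real. Denote derivatives at $\lambda = 0$ by primes, so that
  $g' = c\,(\nabla v)\,c$. The square root is smooth on positive invertible
  matrices, so we may differentiate $\rho^2 = g^2 + \epsilon^2$ to get
  $\rho\rho' + \rho'\rho = gg' + g'g$. Multiply by $\rho^{-1}$ and take the
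  trace. Since $g$ commutes with $\rho$, this gives
  \begin{equation*}
    \omega(\rho') = \omega(g\rho^{-1}g') = \omega(f\,\nabla v).
  \end{equation*}
  The left-hand side is zero because $w$ is a minimiser. So (F4) holds by
  \cref{lem:parts}. The same lemma and $\rho^{-1} \leq \epsilon^{-1}$ now give
  \begin{equation*}
    \val(F) = \tfrac12\omega(f\,\nabla w)
    = \tfrac12\omega(g^2\rho^{-1})
    = \tfrac12\omega(\rho - \epsilon^2\rho^{-1})
    \geq \cE_\epsilon(w) - \tfrac{\epsilon}{2}\omega(1). \qedhere
  \end{equation*}
\end{proof}

\subsection{The Theorem}

\thmmain
\begin{proof}
  Let $\mu = \GenMinCut(G, K; S, T)$. For each $\epsilon > 0$, let $F_\epsilon$
  be the map of \cref{prop:flow}, with kernel $f_\epsilon$. By \cref{lem:cut},
  $\val(F_\epsilon) \geq \mu - \frac{\epsilon}{2}\omega(1)$. Flipping
  $f_\epsilon \leq k + \epsilon$ gives $-f_\epsilon \leq k + \epsilon$, so the
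  $f_\epsilon$ stay bounded as $\epsilon \to 0$. Take a limit along a
  subsequence. It satisfies the linear conditions (F1), (F2) and (F4), and its
  kernel is at most $k$. It is therefore a flow of value at least $\mu$. By
  \cref{lem:weak}, no flow has value greater than $\mu$. This proves that the
  maximum flow exists and has value $\mu$.

  For the inequality we use the same choice as \cite[Section 4.3]{SN26}. An
  ordinary cut $e$ lies in $\cW$, since $qeq = sq = s$. The element
  $p = e \otimes (1 - e)$ is positive and satisfies $p - p\T = \nabla e$. By
  \eqref{eq:cost} and \cref{lem:choi}(a),
  $\mu \leq \omega(kp) = \cut_K(e)$.
\end{proof}

\section{Examples}\label{sec:examples}

The proof is complete, and this section only illustrates it. We first note that
the minimisation over $B$ can be eliminated on every quantum set. Write
$\|a\|_1 = \omega(|a|)$ for the trace norm of $\cA$.

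\begin{corollary}\label{cor:norm}
  Every $w \in \cW$ satisfies
  \begin{equation*}
    \gencut_K(w) = \tfrac12 \bigl\| k^{1/2}\,(\nabla w)\,k^{1/2} \bigr\|_1,
  \end{equation*}
  and some $w \in \cW$ has cost equal to $\GenMinCut(G, K; S, T)$.
\end{corollary}
\begin{proof}
  Letting $\epsilon \to 0$ in \cref{lem:cut} gives ``$\leq$''. Conversely, let
  $p$ be as in \eqref{eq:cost} and put $a = k^{1/2}pk^{1/2} \geq 0$. Then
  $k^{1/2}(\nabla w)k^{1/2} = a - a\T$, which has trace norm at most
  $2\omega(a) = 2\omega(kp)$. The last claim holds because a norm attains its
  minimum on a finite-dimensional affine subspace.
\end{proof}

\subsection{Classical Graphs}

For $X = \C^n$, the algebra $\cA$ consists of the functions on ordered pairs of
vertices, and $(\nabla w)_{ij} = w_i - w_j$. The current of \cref{prop:flow} is
\begin{equation*}
  f_{ij} = \frac{(k_{ij} + \epsilon)^2\,(w_i - w_j)}
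  {\sqrt{(k_{ij} + \epsilon)^2 (w_i - w_j)^2 + \epsilon^2}}.
\end{equation*}
So each pair is joined by a resistor whose current saturates at
$k_{ij} + \epsilon$. \Cref{cor:norm} gives the cost
$\sum_{i<j} k_{ij}|w_i - w_j|$. For $\theta$ uniform in $(0, 1)$, the set
$\{i : w_i > \theta\}$ is an ordinary cut whose expected cost is at most this
sum. This standard rounding recovers the classical theorem.

\subsection{A Quantum Graph on \texorpdfstring{$M_2$}{M2}}\label{ssec:gap}

The inequality in \cref{thm:main} can be strict, as shown by the following
example from \cite[Section 4.3]{SN26}. Let $X = M_2$, $s = \ketbra{0}{0}$ and
$t = \ketbra{1}{1}$. Since $q = 1$, the only cut, ordinary or generalised, is
$s$. The array
\begin{equation*}
  \begin{pmatrix}
    s \otimes t & \ketbra{0}{1} \otimes \ketbra{0}{1} \\
    \ketbra{1}{0} \otimes \ketbra{1}{0} & t \otimes s
  \end{pmatrix}
\end{equation*}
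is a system of matrix units for a copy of $M_2$ in $\cA$. In this copy,
$\omega = 4\Tr$ and $\nabla s = \diag(1, -1)$. Let $A_G$ have kernel
$s \otimes t + t \otimes s$, and let
\begin{equation*}
  k = \frac14 \begin{pmatrix} \alpha & \beta \\ \beta & \alpha \end{pmatrix},
  \qquad 0 \leq \beta \leq \alpha.
\end{equation*}
The ordinary cut costs $\omega(k\,(s \otimes t)) = \alpha$. The matrix
$k^{1/2}(\nabla s)k^{1/2}$ has trace zero and determinant
$-(\alpha^2 - \beta^2)/16$. By \cref{cor:norm}, the generalised cut costs
$\sqrt{\alpha^2 - \beta^2}$, which is smaller whenever $\beta > 0$.

For $\alpha = \beta > 0$, the infimum in \eqref{eq:cost} is zero and is not
attained. Indeed, $p \geq 0$ and $\omega(kp) = 0$ would force $kp = pk = 0$.
Then $kp\T = (pk)\T = 0$ as well, so $k\,\nabla s = 0$, which is false.

\section{Conclusion}\label{sec:conclusion}

The cost of a generalised cut is a weighted total variation, and a maximum flow
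is a limit of the currents obtained by smoothing and minimising it. The
argument used neither the block structure of $X$ nor the adjacency operator. It
applies unchanged to any faithful trace on $X$ and any symmetric completely
positive $K$.

In the classical case, one passes from generalised to ordinary cuts by taking
level sets. It would be interesting to know for which quantum capacities the
spectral projections of an optimal weight function still give cuts of the same
cost.

\end{document}
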